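\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\End}{\textnormal{End}}
\newcommand{\Sym}{\textnormal{Sym}}
\newcommand{\Coh}{\textnormal{Coh}}
\newcommand{\dist}{\textnormal{dist}}
\newcommand{\ch}{\textnormal{ch}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Grauert--M\"ulich Theorem for Bridgeland Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

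\begin{abstract}
Let $E$ be a bounded complex of coherent sheaves on a smooth complex projective variety $X$, and let $Y \subset X$ be a general complete intersection of dimension at least two. We prove that a step of the Bridgeland Harder--Narasimhan filtration of $E|_Y$ extends to $X$ whenever the phase drops there by more than a constant $\delta$. The constant does not depend on $E$, and tends to zero at large volume. It follows that a tilt-semistable object whose restriction to a general surface section lies in the tilted heart has no phase gap larger than $2/\pi\alpha$ on that surface. The same method lifts parts of the minimal free resolution of a general linear section of a sheaf.
\end{abstract}

\maketitle

\section{Introduction}

When Lo studied polynomial stability on threefolds in \cite{Lo}, the existence of Bridgeland stability conditions \cite{Bridgeland} was open in general in dimension three. Li has since constructed them on every smooth complex projective variety \cite{Li}. They also exist in families and have proper moduli spaces \cite{LLL}, and their large volume limit has been compared with Gieseker stability \cite{Xu}. Another problem raised in \cite{Lo} is to describe the stable objects themselves, in particular the tilt-stable objects of Bayer--Macr\`i--Toda \cite{BMT}. Lo proposed the theory of stable reflexive sheaves as a guide.

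Much of that theory rests on restriction to general linear sections. Its basic principle is that \emph{a gap in the invariants of a general section comes from the ambient variety}. For slopes, this is the theorem of Grauert--M\"ulich \cite{GM} and Spindler \cite{Spindler}; see \cite[Section 3.1]{HL} for general polarised varieties, and \cite{PRT} for a recent version for pure sheaves. The connectedness of the spectrum of a reflexive sheaf \cite{SRS} is a statement of the same kind. For degrees of equations, the principle appears in the lifting theorems of Laudal \cite{Laudal}, Strano \cite{Strano} and Huneke--Ulrich \cite{HU}; see also \cite{Green}.

In this article we prove the principle for Bridgeland stability, for all complexes and in all dimensions. The restriction theorems of \cite{Fey} and \cite[Section 6]{LiReal} address different questions. The first uses tilt stability on the ambient variety to obtain slope stability of a restricted sheaf, and the second restricts a stability condition to a divisor.

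The classical argument does not carry over, for two reasons.

First, it treats a destabilising subsheaf as a section of a Grassmann bundle, and shows that this section is constant along the fibres of an incidence variety. A step of a Bridgeland Harder--Narasimhan filtration is a morphism of complexes, which can have a large kernel on cohomology sheaves. It is not recorded by a family of subspaces. We use a deformation argument instead, and this produces an extension to the formal neighbourhood of the section.

Second, this formal extension has to be algebraised. Grothendieck's Lefschetz theorem \cite[Expos\'e XII]{SGA2} does so for vector bundles, but it fails for arbitrary coherent sheaves and for morphisms of complexes. We show that it holds for exact triangles whose outer terms satisfy two complementary amplitude conditions. The stability of skyscraper sheaves gives exactly these conditions.

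\subsection{Statements of main results}

Let $X \subset \PP^r$ be a smooth complex projective variety of dimension $n$, with hyperplane class $H$. Fix positive integers $e_1,\dots,e_c$ with $c \geq 1$ and $d := n-c \geq 2$. By a \emph{section} of $X$ we mean its transverse intersection $Y$ with hypersurfaces of degrees $e_1,\dots,e_c$.

We consider families of stability conditions on the sections that satisfy conditions T1--T3 of Section \ref{section-stab}. These involve a constant $\delta \leq 1$ bounding the effect of $-\otimes\OO(-1)$ on phases. Li's stability conditions are examples at large volume, with $\delta$ tending to zero (Lemma \ref{lemma-Li}). Our main result is:

\begin{theorem}\label{theorem-main}
Fix a family of stability conditions on the sections of $X$ that satisfies \textnormal{T1--T3} with constant $\delta$. Let $E \in D^b(X)$ be any object whose restriction to a general section is nonzero. Then there is a sequence of morphisms
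\[
0 = E_0 \to E_1 \to \cdots \to E_m = E
\]
in $D^b(X)$ with the following property. Its restriction to a general section $Y$ is obtained from the Harder--Narasimhan filtration of $E|_Y$ by keeping exactly those intermediate steps at which the phase drops by more than $\delta$.
\end{theorem}

Now suppose $d=2$. For rational $\beta$ and $\alpha>0$, each surface $Y$ carries the stability condition $\tau_{\beta,\alpha}$ with heart $\Coh^\beta(Y)$, and $X$ carries tilt stability with the same parameters. Both are recalled in Section \ref{section-stab}. The next result is the analogue of the Grauert--M\"ulich--Spindler theorem, with $\ch_1^\beta$ in the role of the rank.

\begin{theorem}\label{theorem-tilt}
Let $d=2$ and $\alpha \geq 2/\pi$. Let $E \in \Coh^\beta(X)$ be tilt-semistable at $(\beta,\alpha)$, and suppose $0 \neq E|_Y \in \Coh^\beta(Y)$ for general $Y$. Then for general $Y$, the Harder--Narasimhan phases $\phi_1 > \cdots > \phi_m$ of $E|_Y$ with respect to $\tau_{\beta,\alpha}$ satisfy
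\[
\phi_i - \phi_{i+1} \leq \frac{2}{\pi\alpha} \quad \text{for all } i.
\]
If $\beta$ is an integer, then $\phi_1-\phi_m \leq \frac{2}{\pi\alpha}\, H\cdot \ch_1^\beta(E|_Y)$.
\end{theorem}

The bound on the gaps is independent of $X$, of $E$ and of the degrees $e_i$. It is optimal up to a factor of at most $2$ (Remark \ref{remark-sharp}). We do not know whether the hypothesis $E|_Y \in \Coh^\beta(Y)$ can be removed. Section \ref{subsection-reflexive} explains when it holds for reflexive sheaves and for the complexes of \cite{Lo}. Theorem \ref{theorem-main} needs no such hypothesis.

Both theorems follow from a criterion that involves only the vanishing of Hom groups (Proposition \ref{pro-lifting}). The criterion also applies to free resolutions. Here $\Gamma_\ast(G) = \bigoplus_m H^0(G(m))$.

\begin{theorem}\label{theorem-betti}
Let $E$ be a coherent sheaf on $\PP^n$, and let $Y \subsetneq \PP^n$ be a general linear subspace of dimension $d \geq 2$. Suppose $E|_Y$ has no nonzero $0$-dimensional subsheaf, and let $P_{d-1} \to \cdots \to P_0$ be the sheafified minimal free resolution of $\Gamma_\ast(E|_Y)$. Let $c_0,\dots,c_{d-1}$ be integers such that $c_{k+1}-c_k \in \{1,2\}$ and $P_k$ has no summand $\OO_Y(-c_k)$.

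Then the summands $\OO_Y(-a) \subset P_k$ with $a<c_k$ form a subcomplex $F_\bullet$. There is a morphism $F \to E$ in $D^b(\PP^n)$, independent of $Y$, whose restriction to a general $Y$ is $F_\bullet \to E|_Y$.
\end{theorem}

For example, the part of the Betti table above an empty row always lifts. The lifting of the subsheaf generated by $F_0$ is of the classical kind. Theorem \ref{theorem-betti} lifts the whole complex, which need not be exact.

\subsection{Notation}

We work over $\CC$, and `general' means `in a nonempty Zariski open set'. Restrictions and tensor products are derived. For a complex $E$, we write $\cH^i(E)$ for its cohomology sheaves, $H^i(E)$ for its hypercohomology, and $E^\vee$ for its derived dual. We write $E \in D^{\leq k}$ if $\cH^i(E)=0$ for $i>k$. The fibre of a morphism is its cone shifted by $[-1]$.

We abbreviate Harder--Narasimhan to HN. The largest and smallest HN phases of an object are $\phi^+$ and $\phi^-$. The distance between two slicings is $\dist(\cP,\cP') = \sup_{A \neq 0} |\phi^\pm_{\cP}(A)-\phi^\pm_{\cP'}(A)|$, as in \cite[Section 6]{Bridgeland}.

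\section{Stability conditions on general sections}\label{section-stab}

Put $N = \bigoplus_i \OO_{\PP^r}(e_i)$ and $W = H^0(\PP^r,N)$, and define a vector bundle $M$ on $\PP^r$ by
\begin{equation}\label{eq-M}
0 \to M \to W \otimes \OO \to N \to 0.
\end{equation}
The incidence variety $\mathcal{Y} = \{(x,s) \in X \times W : s(x)=0\}$ is the total space of $M|_X$. Let $p : \mathcal{Y} \to X$ and $q : \mathcal{Y} \to W$ be the projections. The letter $U$ denotes a nonempty open subset of $W$ over which $q$ is smooth. We write $\mathcal{Y}_U = q^{-1}(U)$ and $Y_s = q^{-1}(s)$, and regard $Y_s$ also as a subvariety of $X$.

Suppose each closed point $s \in U$ is assigned a stability condition on $D^b(Y_s)$. For a constant $0<\delta\leq 1$, we consider the following conditions.
\begin{itemize}
\item[T1.] Skyscraper sheaves of points are semistable of phase $1$.
\item[T2.] Every nonzero $A \in D^b(Y_s)$ satisfies $\phi^-(A(-1)) \geq \phi^-(A)-\delta$.
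\item[T3.] For every object of $D^b(\mathcal{Y}_U)$, after shrinking $U$ there is a filtration that restricts to the HN filtration on each $Y_s$, with phases independent of $s$.
\end{itemize}
Condition T3 holds for any stability condition over $U$ in the sense of \cite{BLMNPS}. Indeed, the HN filtration on the generic fibre spreads out, and being semistable of a given phase is an open condition \cite[Section 20]{BLMNPS}.

For $z=\beta+i\alpha$ with $\alpha>0$, Li constructs a stability condition on $\PP^r$ with central charge $-\int e^{-zH}\ch$ \cite{Li}. Let $\cP_z$ be its slicing. For $\alpha \gg 0$, the slicings
\[
\{A \in D^b(Y_s) : \iota_\ast A \in \cP_z(\phi)\}, \qquad \iota : Y_s \hookrightarrow \PP^r,
\]
define a stability condition over $U$ satisfying T1; see \cite[Theorem 1.1]{LLL} and the discussion following it.

\begin{lemma}\label{lemma-Li}
For rational $\beta$ and rational $\alpha \gg 0$, this family satisfies \textnormal{T1--T3}. The constant $\delta$ can be chosen to depend only on $r$ and $\alpha$, and to tend to $0$ as $\alpha \to \infty$.
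\end{lemma}

\begin{proof}
Only T2 needs proof, and we follow Li's rescaling argument. Let $C$ be an elliptic curve. There is a continuous family of slicings $\cR_w$ on $C^r$, indexed by the upper half plane, with the following properties for $w,z \in \mathbb{Q}(i)$ \cite[Sections 5 and 6]{Li}, \cite{LLL}.
\begin{itemize}
\item Tensoring with the product principal polarisation takes $\cR_w$ to $\cR_{w+1}$.
\item We have $A \in \cR_{m^2w}(\phi)$ if and only if $[m]_\ast A \in \cR_w(\phi)$, where $[m]$ is multiplication by $m$.
\item We have $A \in \cP_z(\phi)$ if and only if $\pi^\ast A \in \cR_{2z}(\phi)$. Here $\pi : C^r \to \PP^r$ is finite, and $\pi^\ast H$ is twice the principal polarisation.
\end{itemize}
Thus $\cP_z \otimes \OO(-1) = \cP_{z-1}$. Choose an integer $m$ such that $w = 2z/m^2$ has imaginary part in $[1,4]$. Then
\[
\dist(\cP_z,\cP_{z-1}) \leq \dist(\cR_{2z},\cR_{2z-2}) \leq \dist(\cR_w,\cR_{w-2/m^2}).
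\]
The last term is periodic in the real part of $w$. By compactness it tends to $0$ uniformly as $m \to \infty$. Since $\iota_\ast$ commutes with twisting and preserves $\phi^\pm$, condition T2 follows.
\end{proof}

Now let $d=2$. Normalise slopes on $X$ and on $Y$ so that $\mu(\OO(1))=1$, and give torsion sheaves slope $+\infty$. On either variety, $\Coh^\beta$ is the extension closure of the sheaves $G$ with $\mu_{\min}(G)>\beta$ and the shifts $G[1]$ of sheaves with $\mu_{\max}(G) \leq \beta$. Write $\ch^\beta = e^{-\beta H}\ch$.

On $Y$, the heart $\Coh^\beta(Y)$ and the central charge $Z_z = -\int_Y e^{-zH}\ch$ define a stability condition $\tau_{\beta,\alpha}$. It depends continuously on $z$ and satisfies T1. Its semistable objects satisfy
\begin{equation}\label{eq-bog}
(H\cdot\ch_1)^2 \geq 2H^2\,\ch_0\,\ch_2;
\end{equation}
see \cite[Section 6]{MS}. For rational parameters these form a stability condition over $U$ \cite[Section 25]{BLMNPS}.

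On $X$, put
\[
Z(E) = -H^{n-2}\ch_2^\beta(E) + \tfrac{\alpha^2}{2}H^n\ch_0(E) + i\alpha H^{n-1}\ch_1^\beta(E),
\]
so that $Z_z(E|_Y) = e_1\cdots e_c\, Z(E)$. By the Bogomolov inequality, $Z$ maps $\Coh^\beta(X)$ to the union of the upper half plane and $\mathbb{R}_{\leq 0}$, as in \cite{BMT}. In particular, the objects of $\Coh^\beta(X)$ with $Z=0$ are closed under subobjects and quotients. An object $E \in \Coh^\beta(X)$ is \emph{tilt-semistable} if $\arg Z(A) \leq \arg Z(E/A)$ for all $0 \neq A \subsetneq E$, where $\arg 0 = \pi$.

\begin{lemma}\label{lemma-surface}
For $\alpha \geq 2/\pi$, the family $\tau_{\beta,\alpha}$ satisfies \textnormal{T2} with $\delta = 2/\pi\alpha$.
\end{lemma}

\begin{proof}
Let $A$ be semistable. By \eqref{eq-bog}, $Z_z(A)$ is a nonzero real polynomial in $z$, of degree at most $2$, with only real roots. Hence for real $t$,
\[
|Z_{z+t}(A)/Z_z(A) - 1| \leq 2|t|/\alpha + t^2/\alpha^2.
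\]
By Bridgeland's deformation theorem \cite[Theorem 7.1]{Bridgeland}, the slicings of $\tau_{\beta,\alpha}$ and $\tau_{\beta+t,\alpha}$ are at distance at most $2|t|/\pi\alpha + o(t)$ as $t \to 0$. This holds for every real $\beta$, so the distance is at most $2|t|/\pi\alpha$ for all $t$. Finally, tensoring with $\OO(-1)$ takes $\tau_{\beta,\alpha}$ to $\tau_{\beta-1,\alpha}$.
\end{proof}

For an exact triangle $F \to E|_Y \to Q \to F[1]$ on a section $Y$ of any dimension $d \geq 2$, we introduce two more conditions.
\begin{itemize}
\item[L1.] $F \in D^{\leq 0}$ and $Q^\vee \in D^{\leq d-1}$.
\item[L2.] $\Hom(F,Q[i])=0$ for all $i \leq 0$, and $\Hom(F(-j),Q[1-j])=0$ for all $j \geq 1$.
\end{itemize}
Condition L2 will give the formal extension, and L1 its algebraisation.

\section{Lifting exact triangles}\label{section-lifting}

Throughout this section we fix $s=(s_1,\dots,s_c) \in U$ and put $Y=Y_s$. We keep the names $M$ and $N$ for the restrictions of these bundles to $Y$. Thus $N$ is the normal bundle of $Y$ in $X$.

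\subsection{Complexes on the formal neighbourhood}

We use the Dolbeault algebra of a formal neighbourhood \cite{Yu}. Let $\fa^j$ be the ideal of smooth $(0,\ast)$-forms on $X$ all of whose holomorphic derivatives of order $<j$, taken in local coordinates, pull back to zero on $Y$. These ideals form a multiplicative filtration preserved by $\bar\partial$. Taking Taylor coefficients gives
\[
\fa^j/\fa^{j+1} = A^{0,\ast}(Y,\Sym^j N^\vee).
\]
Let $A$ be the completion of $A^{0,\ast}(X)$ for this filtration; we still write $\fa^j$ for the completed ideals. A smooth retraction $\rho$ of a tubular neighbourhood onto $Y$ makes $A$ a $C^\infty(Y)$-algebra.

A \emph{formal complex} $\wh F$ is a module $V \otimes_{C^\infty(Y)} A$, where $V$ is the module of sections of a graded smooth vector bundle of finite rank on $Y$, with a differential of degree one satisfying the Leibniz rule. Formal complexes have shifts, cones, duals and tensor products. Their homotopy category $\wh D$ is triangulated.

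Reduction modulo $\fa^1$ gives a cohesive module over $A^{0,\ast}(Y)$. By Block's theorem \cite{Block}, the homotopy category of these is $D^b(Y)$. So we have an exact restriction functor $\wh D \to D^b(Y)$. Taking Dolbeault complexes of bounded complexes of vector bundles gives an exact completion functor $D^b(X) \to \wh D$, $E \mapsto \wh E$, compatible with restriction to $Y$.

If $\wh F$ restricts to $F$, then $\wh F$ is a complete filtered complex whose $j$-th graded piece computes $H^\ast(Y,F\otimes\Sym^jN^\vee)$. We use three consequences.
\begin{enumerate}
\item[(a)] We have $H^i(\wh F) = \varprojlim_j H^i(\wh F/\fa^j)$, since all terms of these inverse systems are finite-dimensional. For $E \in D^b(X)$, this is $\varprojlim_j H^i(E\otimes\OO_X/I_Y^j)$.
\item[(b)] If $H^i(F\otimes\Sym^jN^\vee)=0$ for all $j \geq 0$, then $H^i(\wh F)=0$.
\item[(c)] A morphism in $\wh D$ that restricts to an isomorphism on $Y$ is an isomorphism. To see this, apply (b) to the endomorphism complex of its cone.
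\end{enumerate}

\subsection{Extension to the formal neighbourhood}

The normal bundle of $Y$ in $\mathcal{Y}$ is $W\otimes\OO_Y$. Up to sign, $p$ induces on normal bundles the evaluation map in \eqref{eq-M}. For $j \geq 1$, define a vector bundle on $Y$ by
\[
K_j = (\Sym^jW^\vee\otimes\OO_Y)/\Sym^jN^\vee .
\]

\begin{lemma}\label{lemma-derham}
If $F$ and $Q$ satisfy \textnormal{L2}, then $\Hom(F,Q\otimes K_j)=0$ for all $j \geq 1$.
\end{lemma}

\begin{proof}
By \eqref{eq-M}, the bundle $M$ on $\PP^r$ is $1$-regular. In characteristic zero it follows that $\bigwedge^iM$ is $i$-regular \cite[Section 1.8]{Laz}. So $\bigwedge^iM$ has a finite left resolution whose $k$-th term is a sum of copies of $\OO(-i-k)$. For $i \geq 1$ and $k \geq 0$, condition L2 with $j=i+k$ says that $\Hom(F(-i-k)[k],Q[1-i])=0$. Restricting the resolution to $Y$, we obtain
\begin{equation}\label{eq-wedge}
\Hom\big(F,Q\otimes\textstyle\bigwedge^iM^\vee[1-i]\big)=0 \quad\text{for all } i \geq 1.
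\end{equation}

Differentiating polynomials on $W$ in the directions of $M$ gives a complex of vector bundles on $Y$,
\[
0 \to K_j \to \Sym^{j-1}W^\vee\otimes M^\vee \to \Sym^{j-2}W^\vee\otimes\textstyle\bigwedge^2M^\vee \to \cdots \to \bigwedge^jM^\vee \to 0.
\]
It is exact: at each point we can split $W \cong M \oplus N$ and apply the Poincar\'e lemma for polynomial forms. The lemma follows from this resolution and \eqref{eq-wedge}.
\end{proof}

\begin{pro}\label{pro-formal}
Let $E \in D^b(X)$, and let $\cF \to p^\ast E \to \cQ$ be an exact triangle on $\mathcal{Y}_U$. Suppose its restriction $F \to E|_Y \to Q$ to $Y$ satisfies \textnormal{L2}. Then $F \to E|_Y$ is the restriction of a morphism $\wh F \to \wh E$ in $\wh D$.
\end{pro}

\begin{proof}
Let $B$ be the Dolbeault algebra of the formal neighbourhood of $Y$ in $\mathcal{Y}$, with filtration $\fb^j$. It is a $C^\infty(Y)$-algebra through $\rho\circ p$. On graded pieces, $p^\ast : A \to B$ is induced by the inclusions $\Sym^jN^\vee \subset \Sym^jW^\vee\otimes\OO_Y$. Hence $A$ is a closed dg subalgebra of $B$, we have $A\cap\fb^j=\fa^j$, and
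\begin{equation}\label{eq-quotient}
(A+\fb^j)/(A+\fb^{j+1}) = A^{0,\ast}(Y,K_j).
\end{equation}

Fix a bounded complex of vector bundles representing $E$. Represent $\cF \to p^\ast E$ by a chain map from a bounded complex of vector bundles, and complete along $Y$. A smooth bundle near $Y$ is pulled back from $Y$, so we obtain a module $V\otimes B$ with a differential $D$, and a map $u : V\otimes B \to \wh E\otimes_AB$, such that
\begin{equation}\label{eq-MC}
D^2=0, \qquad D_Eu=uD.
\end{equation}
The differential $D_E$ is defined over $A$. Let $D_0$ and $u_0$ be the reductions of $D$ and $u$ modulo $\fb^1$; they represent $F$ and $F \to E|_Y$. We will change $(D,u)$ by isomorphisms and homotopies until it is defined over $A$.

Suppose that $D=D'+f$ and $u=u'+v$, where $D'$ and $u'$ are defined over $A$, and $f,v$ are $B$-linear with coefficients in $\fb^j$. Here $D'$ satisfies the Leibniz rule, but $(D',u')$ need not satisfy \eqref{eq-MC}. Such a decomposition exists for $j=1$, because $A/\fa^1=B/\fb^1$.

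The linear maps $D'^2$ and $D_Eu'-u'D'$ have coefficients in $A$. So reducing \eqref{eq-MC} modulo $A+\fb^{j+1}$ gives
\[
[D_0,\bar f]=0, \qquad D_E\bar v-\bar vD_0=u_0\bar f,
\]
where the bars denote classes with coefficients in \eqref{eq-quotient}. These equations say that $(\bar v,\bar f)$ is, up to the sign convention for cones, a cocycle of degree $0$ in the Dolbeault complex of $F^\vee\otimes\textnormal{Cone}(u_0)\otimes K_j$. Its class lies in $\Hom(F,Q\otimes K_j)$, which vanishes by Lemma \ref{lemma-derham}. Thus
\[
\bar f=[D_0,\bar g], \qquad \bar v=u_0\bar g+D_E\bar h+\bar hD_0
\]
for some $\bar g$ of degree $0$ and $\bar h$ of degree $-1$. Lift these to $g$ and $h$ with coefficients in $\fb^j$, and replace $(D,u)$ by
\[
\big((1+g)D(1+g)^{-1},\ (u-D_Eh-hD)(1+g)^{-1}\big).
\]
The new pair satisfies \eqref{eq-MC} and agrees with the old one modulo $\fb^j$. It is defined over $A$ modulo $\fb^{j+1}$.

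Repeating this for $j=1,2,\dots$ gives a convergent sequence of pairs. The limit is defined over $A$, satisfies \eqref{eq-MC}, and reduces to $(D_0,u_0)$.
\end{proof}

\subsection{Algebraisation}

The next two lemmas adapt Grothendieck's arguments for vector bundles \cite[Expos\'e XII]{SGA2} to complexes.

\begin{lemma}\label{lemma-comparison}
Let $T \in D^b(X)$ with $T^\vee \in D^{\leq k}$. Then $H^i(X,T) \to H^i(\wh T)$ is an isomorphism for $i \leq d-k-1$.
\end{lemma}

\begin{proof}
By Serre duality and Serre vanishing, $H^i(T(-m))=0$ for $i<n-k$ and $m \gg 0$. Let $J_j \subset \OO_X$ be the ideal generated by $s_1^j,\dots,s_c^j$. Its Koszul resolution has length $c-1$, and its terms are sums of line bundles $\OO(-m)$ with $m \geq j$. So for $j \gg 0$ we have $H^i(T\otimes J_j)=0$ whenever $i+c-1<n-k$, that is, whenever $i \leq d-k$. The ideals $J_j$ are cofinal with the powers of $I_Y$, and the lemma follows from (a).
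\end{proof}

\begin{lemma}\label{lemma-sections}
Let $\wh F$ be a formal complex whose restriction $F$ satisfies $F \in D^{\leq 0}$ and $F^\vee \in D^{\leq d-2}$. Then $H^0(\wh F(m)) \to H^0(F(m))$ is surjective for $m \gg 0$.
\end{lemma}

\begin{proof}
The first hypothesis gives $H^1(F(m))=0$ for $m \gg 0$. By Serre duality, the second gives the same for $m \ll 0$. Hence $\Lambda=\bigoplus_mH^1(F(m))$ is finite-dimensional. Since $N^\vee=\bigoplus_i\OO_Y(-e_i)$, we have
\[
\bigoplus_{m,j}H^1\big(F(m)\otimes\Sym^jN^\vee\big)=\Lambda\otimes\CC[y_1,\dots,y_c],
\]
where $y_i$ is the class of $s_i$. For $j \geq 1$, let $B_j$ be the image of the connecting homomorphism
\[
\bigoplus_mH^0(\wh F(m)/\fa^j) \to \Lambda\otimes\CC[y_1,\dots,y_c]_j.
\]
Multiplication by $s_i$ raises the filtration by one, so $y_iB_j \subset B_{j+1}$. By the Hilbert basis theorem, there is $j_0 \geq 1$ such that $B_j=\sum_iy_iB_{j-1}$ for all $j>j_0$.

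Take $m$ so large that $H^1(F(m)\otimes\Sym^jN^\vee)=0$ for $j \leq j_0$. Suppose $a \in H^0(F(m))$ has a lift $a_j \in H^0(\wh F(m)/\fa^j)$. The obstruction to lifting $a_j$ one step further is its image in $B_j$. If $j \leq j_0$, this is zero. If $j>j_0$, we can make it zero by subtracting from $a_j$ a class $\sum_is_ib_i$, with $b_i \in H^0(\wh F(m-e_i)/\fa^{j-1})$. This does not change $a$.

So $a$ lifts to every order. Its lifts form an inverse system of nonempty finite-dimensional affine spaces, which has nonempty limit. We conclude by (a).
\end{proof}

\begin{pro}\label{pro-algebraise}
Let $E \in D^b(X)$, and let $\wh F \to \wh E \xrightarrow{w} \wh Q$ be an exact triangle in $\wh D$ whose restriction $F \to E|_Y \to Q$ satisfies \textnormal{L1}. Then there is a morphism $E \to Q_X$ in $D^b(X)$, with $Q_X^\vee \in D^{\leq d-1}$, whose completion is identified with $w$ by an isomorphism $\wh{Q_X} \cong \wh Q$.
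\end{pro}

\begin{proof}
\emph{Step 1.} We first assume $E^\vee \in D^{\leq d-2}$, and replace $\wh F$ by a formal vector bundle. The triangle $Q^\vee \to E^\vee|_Y \to F^\vee$ shows that $F^\vee \in D^{\leq d-2}$. By Serre's theorems and Lemma \ref{lemma-sections}, there are a bundle $L=\OO_X(-m)^{\oplus a}$ and a morphism $\wh L \to \wh F$ such that $L|_Y \to \cH^0(F)$ is surjective. By Lemma \ref{lemma-comparison}, the composite $\wh L \to \wh E$ is the completion of a morphism $L \to E$.

Let $\wh F_1$ and $E_1$ be the fibres of $\wh L \to \wh F$ and $L \to E$. The octahedral axiom gives an exact triangle
\[
\wh F_1 \to \wh E_1 \to \wh Q[-1]
\]
such that $w$ is the composite $\wh E \to \wh E_1[1] \to \wh Q$. The restriction $F_1$ of $\wh F_1$ lies in $D^{\leq 0}$, by the choice of $L$. We have $E_1^\vee \in D^{\leq d-2}$, since $d \geq 2$. Moreover, if $F^\vee \in D^{\leq k}$, then $F_1^\vee \in D^{\leq\max(k-1,0)}$.

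We may therefore repeat the construction. After $\ell=d+1$ steps, both $F_\ell$ and $F_\ell^\vee$ lie in $D^{\leq 0}$, so $F_\ell$ is a vector bundle. Put $G=E_\ell[\ell]$. We have obtained a morphism $E \to G$ on $X$ and a factorisation $\wh E \to \wh G \to \wh Q$ of $w$. Restricting to $Y$ and dualising gives an exact triangle
\begin{equation}\label{eq-dualtriangle}
Q^\vee \to G^\vee|_Y \to F_\ell^\vee[-\ell].
\end{equation}

\emph{Step 2.} Under the same assumption, we recover $\wh Q$ by truncating $G$. Let $y \in Y$. By \eqref{eq-dualtriangle}, the derived fibre of $G^\vee$ at $y$ has cohomology only in degrees $\leq d-1$ and in degree $\ell$. These are the degrees of the terms of a minimal free complex representing $G^\vee$ over $\OO_{X,y}$. Since $\ell=d+1$, it follows that near $Y$ the truncation $\tau_{\geq d}(G^\vee)$ is a vector bundle placed in degree $\ell$. Define
\[
R=\big(\tau_{\geq d}(G^\vee)\big)^\vee, \qquad Q_X=\big(\tau_{\leq d-1}(G^\vee)\big)^\vee.
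\]
Then $R \to G \to Q_X$ is an exact triangle, and $R|_Y=V[\ell]$ for a vector bundle $V$.

As $Q^\vee \in D^{\leq d-1}$, the complex $Q$ has no cohomology in degrees below $1-d$. So $H^{-\ell}(V^\vee\otimes Q\otimes\Sym^jN^\vee)=0$ for all $j$, and $\Hom(\wh R,\wh Q)=0$ by (b). Hence $\wh G \to \wh Q$ factors through a morphism $v : \wh{Q_X} \to \wh Q$. On $Y$ this gives morphisms
\[
Q^\vee \to Q_X^\vee|_Y \to G^\vee|_Y.
\]
The first two objects lie in $D^{\leq d-1}$. Their maps to $G^\vee|_Y$ have cones $F_\ell^\vee[-\ell]$ and $V^\vee[-\ell]$, and so induce isomorphisms on $\cH^i$ for $i \leq d-1$. Thus $v|_Y$ is an isomorphism, and so is $v$, by (c). The composite $E \to G \to Q_X$ is the required morphism.

\emph{Step 3.} Now let $E$ be arbitrary, represented by a bounded complex of vector bundles. Let $E' \subset E$ be the subcomplex of terms of degree $\geq 2-d$, and put $E''=E/E'$. Then $E'^\vee \in D^{\leq d-2}$ and $E'' \in D^{\leq 1-d}$.

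The fibre of $E'|_Y \to Q$ is an extension of $F$ by $E''|_Y[-1]$, so it lies in $D^{\leq 0}$. Steps 1 and 2 therefore apply to $\wh{E'} \to \wh Q$. They give $w' : E' \to Q_X$ and an identification $\wh{Q_X}=\wh Q$, under which $w'$ completes to the restriction of $w$.

The dual of $E''^\vee\otimes Q_X$ lies in $D^{\leq 0}$. Since $d \geq 2$, Lemma \ref{lemma-comparison} shows that
\[
\Hom(E'',Q_X[i]) \to \Hom(\wh{E''},\wh Q[i])
\]
is an isomorphism for $i=0,1$. The obstruction to extending $w'$ to $E$ lies in $\Hom(E'',Q_X[1])$. It vanishes after completion, and so it vanishes. Let $w_1 : E \to Q_X$ be an extension. Then $w-\wh{w_1}$ comes from $\Hom(\wh{E''},\wh Q)$, hence from $\Hom(E'',Q_X)$. Adding this element to $w_1$ gives a morphism with completion $w$.
\end{proof}

\begin{pro}[Lifting criterion]\label{pro-lifting}
Let $E \in D^b(X)$, and let $\cF \to p^\ast E \to \cQ$ be an exact triangle on $\mathcal{Y}_U$. Suppose its restriction to one fibre $Y_s$ satisfies \textnormal{L1} and \textnormal{L2}. Then there is an exact triangle $F_X \to E \to Q_X$ on $X$ such that, for all $t$ in a Zariski neighbourhood of $s$, the two triangles have isomorphic restrictions to $Y_t$. The isomorphism is the identity on $E|_{Y_t}$.
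\end{pro}

\begin{proof}
Propositions \ref{pro-formal} and \ref{pro-algebraise} give a triangle on $X$ with the required restriction at $t=s$. By L2 and semicontinuity, for $t$ near $s$ we have
\[
\Hom(F',Q'[i])=0 \quad\text{for } i \leq 0,\ \ F' \in \{\cF|_{Y_t},F_X|_{Y_t}\},\ \ Q' \in \{\cQ|_{Y_t},Q_X|_{Y_t}\}.
\]
So the identity of $E|_{Y_t}$ extends uniquely to a morphism from either triangle to either triangle. By uniqueness, the morphisms in the two directions are mutually inverse.
\end{proof}

\section{Restrictions of stable objects and reflexive sheaves}

\subsection{Gaps in Harder--Narasimhan filtrations and Betti tables}

\begin{lemma}\label{lemma-gap}
Consider a stability condition on $Y$ satisfying \textnormal{T1} and \textnormal{T2}. Let $F \to E|_Y \to Q$ be an exact triangle with $F,Q \neq 0$ and $\phi^-(F)-\phi^+(Q)>\delta$. Then a shift of this triangle satisfies \textnormal{L1} and \textnormal{L2}.
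\end{lemma}

\begin{proof}
Choose a non-integer strictly between $\phi^+(Q)$ and $\phi^-(F)$, and shift so that it lies in $(0,1)$. Then $\phi^-(F)>0$ and $\phi^+(Q)<1$.

If the top cohomology sheaf of $F$ is in degree $k$, then $\Hom(F,\OO_y[-k]) \neq 0$ for some $y \in Y$. By T1 this forces $1-k>0$, so $F \in D^{\leq 0}$. If the top cohomology sheaf of $Q^\vee$ is in degree $k$, then for some $y$,
\[
\Hom(\OO_y[k-d],Q) \cong \Hom(Q^\vee,\OO_y[-k]) \neq 0.
\]
This forces $1+k-d<1$, so $Q^\vee \in D^{\leq d-1}$. Hence L1 holds.

The first part of L2 follows from $\phi^-(F)>\phi^+(Q)$. For $j \geq 1$, condition T2 and the inequality $\delta \leq 1$ give
\[
\phi^-(F(-j)) \geq \phi^-(F)-j\delta > \phi^+(Q)-(j-1)\delta \geq \phi^+(Q[1-j]),
\]
which proves the second part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
By T3, after shrinking $U$, the HN filtrations of the objects $E|_{Y_s}$ come from a filtration of $p^\ast E$. We use induction on the number of steps at which the phase drops by more than $\delta$. If there are none, take $m=1$.

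Otherwise, let $\cF \to p^\ast E \to \cQ$ be the triangle at the last such step. By Lemma \ref{lemma-gap} and Proposition \ref{pro-lifting}, there is a morphism $F_X \to E$ that restricts to this step on a general $Y$. The HN filtration of $F_X|_Y$ is the corresponding initial part of that of $E|_Y$. Applying the induction hypothesis to $F_X$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-betti}]
Take $X=\PP^n$ and $e_1=\cdots=e_c=1$. The module $\Gamma_\ast(E|_Y)$ is finitely generated and has depth at least $2$, so its resolution does have length at most $d-1$.

A generator of $F_{k+1}$ has degree at most $c_{k+1}-1 \leq c_k+1$. By minimality, its image involves only generators of $P_k$ of degree at most $c_k$, and these belong to $F_k$. So $F_\bullet$ is a subcomplex. Put $Q_\bullet=P_\bullet/F_\bullet$. Making this construction over the generic point of $W$ and spreading out, we obtain a triangle on some $\mathcal{Y}_U$ whose fibres are $F_\bullet \to E|_Y \to Q_\bullet$.

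Both outer terms are complexes of vector bundles in degrees $[1-d,0]$, so L1 holds. For L2, let $j \geq 0$ and $i \leq \min(0,1-j)$. It suffices to show that
\[
\Hom\big(\OO_Y(-a-j)[k],\OO_Y(-b)[l+i]\big)=H^{l+i-k}\big(\OO_Y(a+j-b)\big)
\]
vanishes whenever $0 \leq k,l \leq d-1$, $a \leq c_k-1$ and $b \geq c_l+1$. Since $l+i-k<d$, only the case $l=k-i$ needs checking. Then $l \geq k$, so $b \geq c_k-i+1$, and $a+j-b \leq i+j-2<0$. Thus the group vanishes, and Proposition \ref{pro-lifting} gives the theorem.
\end{proof}

\subsection{Tilt-semistable objects and reflexive sheaves}\label{subsection-reflexive}

In this subsection $d=2$.

\begin{lemma}\label{lemma-heart}
Let $A \in D^b(X)$, and suppose $A|_Y \in \Coh^\beta(Y)$ for general $Y$. Then the cohomology objects of $A$ with respect to $\Coh^\beta(X)$ in nonzero degrees are sheaves supported in codimension at least $3$. In particular, they have $Z=0$.
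\end{lemma}

\begin{proof}
Let $0 \to T_i \to \cH^i(A) \to G_i \to 0$ be the decomposition with $\mu_{\min}(T_i)>\beta \geq \mu_{\max}(G_i)$. The equations of a general $Y$ form a regular sequence on all these sheaves. So the sequences stay exact on $Y$, slopes are unchanged, and $\cH^i(A|_Y)=\cH^i(A)|_Y$. A sheaf with zero restriction to $Y$ is supported in codimension at least $3$. This applies to $\cH^i(A)$ for $i \neq -1,0$.

The sheaf $G_0|_Y$ is a quotient of $\cH^0(A|_Y)$, so it cannot have positive rank and slope at most $\beta$. Hence $G_0=0$. The sheaf $T_{-1}|_Y$ is a subsheaf of $\cH^{-1}(A|_Y)$, which is torsion-free with $\mu_{\max} \leq \beta$. Hence $T_{-1}$ has rank zero, and then $T_{-1}|_Y=0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-tilt}]
Suppose $\phi_i-\phi_{i+1}>2/\pi\alpha$. By Lemma \ref{lemma-surface} and Theorem \ref{theorem-main}, there is an exact triangle $F \to E \to Q$ on $X$ that restricts to this step of the HN filtration on a general $Y$. All the $\phi_j$ lie in $(0,1]$, so $F|_Y$ and $Q|_Y$ are nonzero objects of $\Coh^\beta(Y)$. Therefore $Z(F)$ and $Z(Q)$ are nonzero, and
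\[
\arg Z(F) \geq \pi\phi_i > \pi\phi_{i+1} \geq \arg Z(Q).
\]

Taking cohomology with respect to $\Coh^\beta(X)$ gives an exact sequence $Q^{-1} \to F^0 \to E$ in that category. By Lemma \ref{lemma-heart}, $Z(F^0)=Z(F)$ and $Z(Q^{-1})=0$. So the image $I$ of $F^0$ in $E$ has $Z(I)=Z(F)$ and $Z(E/I)=Z(Q)$. This contradicts the tilt-semistability of $E$.

If $\beta$ is an integer, each HN factor of phase less than $1$ contributes a positive integer to $H\cdot\ch_1^\beta(E|_Y)$, and a factor of phase $1$ contributes zero. Hence $m-1 \leq H\cdot\ch_1^\beta(E|_Y)$, which gives the last assertion.
\end{proof}

\begin{remark}\label{remark-sharp}
Take $X=\PP^3$, $\beta=0$ and $\alpha \gg 0$. The tangent bundle $T_X$ is $\mu$-stable of positive slope, hence tilt-stable. On a plane it restricts to $T_Y\oplus\OO_Y(1)$, and both summands are $\tau_{0,\alpha}$-stable. A fixed bundle of slope $\mu>0$ has $\arg Z_z=2\mu/\alpha+O(\alpha^{-3})$. The slopes here are $3/2$ and $1$, so the gap is $1/\pi\alpha+O(\alpha^{-3})$. Thus the restriction in Theorem \ref{theorem-tilt} need not be semistable, and the constant $2$ cannot be replaced by a number less than $1$.
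\end{remark}

Finally, we return to the complexes in \cite[Theorem 1.2]{Lo}. Let $X$ be a threefold. Let $E$ be a two-term complex such that $R=\cH^{-1}(E)$ is a $\mu$-stable reflexive sheaf and $\cH^0(E)$ is $0$-dimensional. A general surface $Y$ avoids the support of $\cH^0(E)$ and the singular points of $R$, so $E|_Y=R|_Y[1]$ is a shifted vector bundle.

The hypothesis on the heart in Theorem \ref{theorem-tilt} therefore holds for $E$ exactly when $\beta \geq \mu_{\max}(R|_Y)$. It holds for $R$ exactly when $\beta<\mu_{\min}(R|_Y)$. For planes in $\PP^3$, the classical Grauert--M\"ulich--Spindler theorem places both of these slopes within $(\textnormal{rk}\,R-1)/2$ of $\mu(R)$. Outside this strip of values of $\beta$, and for $\alpha \geq 2/\pi$, Theorem \ref{theorem-tilt} applies wherever $E$ or $R$ is tilt-semistable.

\begin{thebibliography}{99}

\bibitem{BLMNPS} A. Bayer, M. Lahoz, E. Macr\`i, H. Nuer, A. Perry and P. Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES 133 (2021), 157--325.

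\bibitem{BMT} A. Bayer, E. Macr\`i and Y. Toda, \emph{Bridgeland stability conditions on threefolds I: Bogomolov--Gieseker type inequalities}, J. Algebraic Geom. 23 (2014), 117--163.

\bibitem{Block} J. Block, \emph{Duality and equivalence of module categories in noncommutative geometry}, in: A celebration of the mathematical legacy of Raoul Bott, CRM Proc. Lecture Notes 50, AMS, 2010, 311--339.

\bibitem{Bridgeland} T. Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. 166 (2007), 317--345.

\bibitem{Fey} S. Feyzbakhsh, \emph{An effective restriction theorem via wall-crossing and Mercat's conjecture}, Math. Z. 301 (2022), 4175--4199.

\bibitem{GM} H. Grauert and G. M\"ulich, \emph{Vektorb\"undel vom Rang 2 \"uber dem $n$-dimensionalen komplex-projektiven Raum}, Manuscripta Math. 16 (1975), 75--100.

\bibitem{Green} M. Green, \emph{Generic initial ideals}, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 119--186.

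\bibitem{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem{SRS} R. Hartshorne, \emph{Stable reflexive sheaves}, Math. Ann. 254 (1980), 121--176.

\bibitem{HU} C. Huneke and B. Ulrich, \emph{General hyperplane sections of algebraic varieties}, J. Algebraic Geom. 2 (1993), 487--505.

\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{Laudal} O. A. Laudal, \emph{A generalized trisecant lemma}, in: Algebraic geometry (Troms\o, 1977), Lecture Notes in Math. 687, Springer, 1978, 112--149.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{LiReal} C. Li, \emph{A real reduction of the manifold of Bridgeland stability conditions}, arXiv:2506.21995.

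\bibitem{Li} C. Li, \emph{A remark on stability conditions on smooth projective varieties}, arXiv:2601.22994.

\bibitem{LLL} C. Li, Z. Liu, Z. Liu, E. Macr\`i, A. Perry, P. Stellari and X. Zhao, \emph{Stability conditions and moduli spaces on projective families}, arXiv:2607.28411.

\bibitem{Lo} J. Lo, \emph{Polynomial Bridgeland stable objects and reflexive sheaves}, arXiv:1112.4511.

\bibitem{MS} E. Macr\`i and B. Schmidt, \emph{Lectures on Bridgeland stability}, in: Moduli of curves, Lect. Notes Unione Mat. Ital. 21, Springer, 2017, 139--211.

\bibitem{PRT} M. Pavel, J. Ross and M. Toma, \emph{Uniform boundedness of semistable pure sheaves on projective manifolds}, arXiv:2403.12855.

\bibitem{Spindler} H. Spindler, \emph{Der Satz von Grauert--M\"ulich f\"ur beliebige semistabile holomorphe Vektorb\"undel \"uber dem $n$-dimensionalen komplex-projektiven Raum}, Math. Ann. 243 (1979), 131--141.

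\bibitem{Strano} R. Strano, \emph{A characterization of complete intersection curves in $\PP^3$}, Proc. Amer. Math. Soc. 104 (1988), 711--715.

\bibitem{Xu} C. Xu, \emph{Bridgeland stability and Gieseker stability I: Limit stability}, arXiv:2610.37032.

\bibitem{Yu} S. Yu, \emph{Dolbeault dga of a formal neighborhood}, Trans. Amer. Math. Soc. 368 (2016), 7809--7843.

\end{thebibliography}

\end{document}
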